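\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\tO}{\tilde O}
\newcommand{\step}[1]{\par\vspace{5pt}\noindent\textbf{Step #1:}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\w}{w}
\DeclareMathOperator{\sep}{sep}

\title{Separators for hereditary graph classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
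\begin{abstract}
We show that the separators in any hereditary class of graphs are governed by its members of maximum degree three. If those members have balanced separators of size $O(n^{1-1/d})$, then the members of maximum degree $\Delta$ have balanced separators of size $\Delta^{1/d}n^{1-1/d}(\log n)^{O(1)}$. Up to the logarithms, this is the bound for intersection graphs of balls and spheres in $\R^d$, with no geometric assumption. We also determine the optimal exponents in terms of the number of edges. The main step is an induced version of the Chekuri--Chuzhoy sparsifier theorem: a graph of treewidth $k$ has an induced subcubic subgraph on at most $n/\Delta$ vertices whose treewidth is at least $k/\Delta$, up to a polylogarithmic factor.
\end{abstract}

\maketitle

\section{Introduction}
A set of vertices in an $n$-vertex graph is a \emph{balanced separator} if deleting it leaves no component with more than $2n/3$ vertices. Planar graphs have balanced separators of size $O(\sqrt n)$ by a theorem of Lipton and Tarjan \cite{LT79}, and so do graphs excluding a fixed minor \cite{AST90}. Such classes are sparse. Most classes of geometric origin contain dense graphs as well. They are only \emph{hereditary}, that is, closed under taking induced subgraphs, and their separator theorems must take the density into account.

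Several theorems of this kind are known. String graphs with $m$ edges, and more generally graphs excluding a fixed induced minor, have balanced separators of size $O(\sqrt m)$. This is the outcome of work of Matou\v sek \cite{Mat14}, Lee \cite{Lee17}, Korhonen and Lokshtanov \cite{KL24}, and Davies, Rz\k{a}\.zewski, Spalding-Jamieson, and Walczak \cite{DRSW26}. In $\R^d$, Miller, Teng, Thurston, and Vavasis \cite{MTTV97} obtained the bound $O_d(k^{1/d}n^{1-1/d})$ for $n$ balls covering no point more than $k$ times. Answering a question of Davies, Georgakopoulos, Hatzel, and McCarty \cite{DGHM25}, Fox and Tidor \cite{FT26} proved the optimal bound $O_d(m^{1/d}n^{1-2/d})$ for spheres. Spalding-Jamieson and Stock \cite{SS26} extended this to mixtures of balls and spheres and improved the dependence on $d$.

For graphs of maximum degree $\Delta$, each of these results gives a separator of size $O(\Delta^{1/d}n^{1-1/d})$, where $d=2$ for strings and for excluded induced minors. We show that this formula is a general law. Up to logarithmic factors, it holds in a hereditary class as soon as it holds for the \emph{subcubic} graphs in the class, those of maximum degree at most three. (We write $\tO(\cdot)$ to hide a factor $O(\log^C n)$ with $C$ an absolute constant. Subscripts show what the multiplicative constant may depend on.)

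\begin{theorem}
\label{thm:main}
Let $d>1$ be a real number and let $\cC$ be a hereditary class whose subcubic graphs on $N$ vertices have balanced separators of size $O(N^{1-1/d})$. Then every graph in $\cC$ with $n$ vertices, $m$ edges, and maximum degree $\Delta$ has a balanced separator of size
\[\tO_{\cC,d}\left(\min\left\{\Delta^{1/d}n^{1-1/d},\ (mn^{d-1})^{1/(d+1)}\right\}\right).\]
\end{theorem}

Both bounds are best possible up to the logarithmic factor, for every $d$ and at every density (see Proposition~\ref{prop:lower}). The second one is the Fox--Tidor bound with $d+1$ in place of $d$. Thus the dependence on the maximum degree in the geometric theorems is forced by their sparsest case, while the dependence on the number of edges is a special feature of the geometry.

Theorem~\ref{thm:main} follows from a statement about a single graph, which applies to separators of any order of magnitude. Chekuri and Chuzhoy \cite{CC15} proved that a graph of treewidth $k$ has a subcubic subgraph of treewidth $k/(\log k)^{O(1)}$. In a hereditary class we may not delete edges, so we need the subgraph to be induced. We also need it to be small.

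\begin{theorem}
\label{thm:sparsifier}
Let $1\leq\Delta\leq n$ and let $G$ be a graph with at most $n$ vertices and maximum degree at most $\Delta$. Then $G$ has an induced subcubic subgraph $H$ with at most $n/\Delta$ vertices such that
\[\tw(G)+1=\tO\bigl(\Delta\,(\tw(H)+1)\bigr).\]
\end{theorem}

The factor $\Delta$ is necessary and the size $n/\Delta$ cannot be reduced by more than a polylogarithmic factor. The closest earlier results are the following. Korhonen \cite{Kor23} found induced subcubic subgraphs with a loss in treewidth that is exponential in a power of $\Delta$. Bonnet, Hodor, Korhonen, and Masa\v r\'ik \cite{BHKM23} bounded the treewidth of $K_{t,t}$-free graphs excluding a planar induced minor by a polynomial in $\Delta$, and Hickingbotham, Illingworth, Micek, and Walczak \cite{HIMW26} removed the $K_{t,t}$-free assumption. The path sampling method of \cite{KL24} (see also \cite{BC26}) finds an induced subcubic subgraph of treewidth about $k^2/m$ in a graph of treewidth $k$. That method would suffice for the second bound in Theorem~\ref{thm:main}. It does not give the first, since it stops once the sampled paths begin to touch, and it gives nothing when $k\leq\sqrt m$.

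The power of the logarithm in our results is large, and we do not know whether any logarithmic factor is needed in Theorem~\ref{thm:main}. In particular, our results do not replace the theorems for balls, spheres, and strings quoted above, which have no such factor.

In Section~\ref{sec:small} we find induced subcubic subgraphs with a loss polynomial in the degree. In Section~\ref{sec:large} we reduce the degree from $\Delta$ to $O(\log^2n)$ with a loss nearly linear in $\Delta$, and deduce both theorems. Section~\ref{sec:further} contains the lower bound and some applications, and Section~\ref{sec:alg} explains how to find the separators.

\section{Separators for graphs of small degree}
\label{sec:small}
Logarithms are natural, and $n$ is assumed to be large. Write $\sep(G)$ for the least size of a balanced separator of $G$, and put $\w(G)=\tw(G)+1$. It is standard that $\sep(G)\leq\w(G)$, and that contracting disjoint connected sets of size at most $p$ decreases $\w$ by a factor of at most $p$. We use three further results.
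\begin{enumerate}[(F1)]
\item (Dvo\v r\'ak--Norin \cite{DN19}) Every graph $G$ has a connected induced subgraph $G'$ with $\sep(G')\geq\tw(G)/15$.
\item (Chekuri--Chuzhoy \cite{CC15}) Every graph $G$ on at most $n$ vertices has a subcubic subgraph $G'$ with $\w(G)=\tO(\w(G'))$.
\item (Karger--Stein \cite{KS96}, see also \cite{Kar99}) If every cut of an edge-weighted graph on at most $n$ vertices has weight at least $\lambda>0$, then for each positive integer $j$ there are at most $n^{2j}$ cuts of weight at most $j\lambda$.
\end{enumerate}
Connectedness in (F1) comes for free, since a balanced separator of a largest component is also one for the whole graph.

Two vertex sets \emph{touch} if they intersect or some edge joins them. The \emph{touching graph} of a family of sets, possibly with repetitions, has a vertex for each member and an edge for each pair that touch. The aim of this section is the following result. For the family of all singletons, the touching graph is $G$ itself.

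\begin{theorem}
\label{thm:small}
Let $F$ be the touching graph of a family of at most $n$ connected sets in a graph $G$. If $F$ has maximum degree at most $D$, where $D\geq2$, then the union of the family contains an induced subcubic subgraph $H$ of $G$ with $\w(F)\leq(D\log n)^{O(1)}\w(H)$.
\end{theorem}

We begin with the contraction--uncontraction technique of \cite{Kor23,BHKM23}. Call a graph \emph{thin} if it contains no tree with four or more leaves. Thin graphs are subcubic. Suppose that a connected vertex set is minimal subject to containing at most three marked vertices. Then
\begin{equation}
\label{eq:leaves}
\text{every leaf of every spanning tree of the set is marked,}
\end{equation}
since an unmarked leaf could be deleted. Any subtree extends to a spanning tree with at least as many leaves, so the set induces a thin graph.

\begin{lemma}
\label{lem:contract}
Let $G$ have at most $n$ vertices, and let $G/\cP$ be obtained by contracting each member of a family $\cP$ of disjoint connected sets. Then $G$ has an induced subgraph $H$ such that $\w(G/\cP)=\tO(\w(H))$ and $P\cap V(H)$ induces a thin graph for every $P\in\cP$.
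\end{lemma}

\begin{proof}
Add singletons so that $\cP$ is a partition, and apply (F2) to $G/\cP$. For each edge of the resulting subcubic graph, choose an edge of $G$ representing it and mark both ends. Each part receives at most three marked vertices. Keep a minimal connected subset of the part containing them. The vertices kept induce a graph that has the subcubic graph, apart from its isolated vertices, as a minor. (If there is no edge, a single vertex serves as $H$.)
\end{proof}

Each use of the lemma costs a polylogarithmic factor, so we can afford only a bounded number of them, whatever the degree. The next proposition is where this is achieved. We cover most of the graph by large connected sets that do not touch and that can be contracted cheaply. We then show that a very sparse subset of the remaining vertices is enough to hold these sets together.

\begin{proposition}
\label{prop:seven}
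Let $G$ have at most $n$ vertices and maximum degree at most $D$, where $D\geq2$. Then $G$ has an induced subgraph $H$ of maximum degree at most $7$ with $\w(G)\leq(D\log n)^{O(1)}\w(H)$.
\end{proposition}

\begin{proof}
By (F1) we may assume that $G=(V,E)$ is connected, and it suffices to bound $k=\sep(G)$ in place of $\w(G)$. Set
\[A=128D^9,\qquad M=\lceil12A\log n\rceil,\qquad s=\left\lfloor\frac{k}{300AM^2D^2}\right\rfloor,\qquad b=4MDs.\]
If $s=0$, a single vertex serves as $H$. So assume $s\geq1$, and note that $75AMDb\leq k$.

Let $\partial(W)$ be the number of edges leaving a set $W\subseteq V$, and call $W$ \emph{light} if $|W|<|V|/3$. Then
\begin{equation}
\label{eq:light}
\text{if $\partial(W)<k$, then $W$ or $V\setminus W$ is light,}
\end{equation}
for otherwise the ends in $W$ of the edges leaving $W$ form a balanced separator. In particular, two light sets with $\partial(W)+\partial(W')<k$ have a light union. Define
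\[\kappa(S)=\min\{\partial(W):W\supseteq S,\ W\text{ light}\}.\]
This function is monotone, with $\kappa(\emptyset)=0$, $\kappa(\{v\})\leq D$, and $\kappa(V)=\infty$. Moreover,
\begin{equation}
\label{eq:subadd}
\kappa(S\cup S')\leq\kappa(S)+\kappa(S')\quad\text{whenever the right side is less than $k$.}
\end{equation}

\step1 We decompose the graph. Take a maximal family of connected sets $S$ with $M\leq\kappa(S)<2M$, no two of which touch. Call these sets \emph{hubs}, and let $U$ be their union. Let $Z$ be the set of vertices outside $U$ with a neighbor in $U$. We call its elements \emph{ports}, and fix for each port a neighbor in $U$, its \emph{anchor}. The components of $G-(U\cup Z)$ are the \emph{pockets}.

Every pocket has $\kappa<M$. Otherwise we could grow a connected set inside it, one vertex at a time, until $\kappa$ first reaches $M$. By \eqref{eq:subadd} this set could be added to the family of hubs. In particular $V$ is not a pocket, so $U\neq\emptyset$. The components of $G-Z$ are exactly the hubs and the pockets, and we call them \emph{cells}.

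Call $W$ \emph{closed} if it contains every port whose anchor is in $W$. Any set $W$ becomes closed on adding at most $\partial(W)$ ports. So by \eqref{eq:light}, if $2D\kappa(S)<k$, then $S$ lies in a closed light set $W$ with $\partial(W)\leq2D\kappa(S)$.

\begin{claim}
\label{claim:U}
$\kappa(U)\geq14Ab$.
\end{claim}
\begin{proof}
Otherwise $U$ lies in a closed light set $W$ with $\partial(W)<28ADb$, and then $W\supseteq U\cup Z$. As $G$ is connected, each pocket not contained in $W$ contains the outer end of an edge leaving $W$. So there are at most $\partial(W)$ such pockets, and \eqref{eq:subadd} gives $\kappa(V)\leq(M+1)\partial(W)<k$, a contradiction.
\end{proof}

\step2 We sample the ports. Choose each port independently with probability $p=1/(4D^2)$. Let $Y$ consist of the chosen ports that have at most one other chosen port within distance $2$. For any set $Y'$ of ports, write $G_{Y'}=G-(Z\setminus Y')$.

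Let $W$ be a closed set, and let $(P,Q)$ be a partition of $U\setminus W$ with no edge between $P$ and $Q$. Extend it to a partition $(\hat P,\hat Q)$ of $V\setminus W$ as follows. Each port joins the side of its anchor. Then each component of $G-(W\cup U\cup Z)$ joins the side to which it sends more edges, with ties going to $\hat P$. Let $f(P,Q)$ be the number of edges between $\hat P$ and $\hat Q$.

\begin{claim}
\label{claim:cross}
The probability that $G_Y-W$ has no path from $P$ to $Q$ is at most $e^{-f(P,Q)/A}$.
\end{claim}
\begin{proof}
We associate with each edge between $\hat P$ and $\hat Q$ a path from $P$ to $Q$ in $G-W$ that contains one or two ports. If the edge has both ends in $U\cup Z$, extend it to the anchors of those ends that are ports. Each remaining edge goes from a component of $G-(W\cup U\cup Z)$ to a port on the opposite side. By the majority rule, these edges can be matched injectively to edges from the same component to ports on its own side. Join the two edges of each pair through the component, and extend to the two anchors.

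This gives $f(P,Q)$ paths. The ports of a path are ends of the one or two edges that define it, and no edge defines two paths. Hence each port is on at most $D$ paths. A ball of radius $4$ has at most $2D^4$ vertices, so we can greedily select at least $f(P,Q)/(4D^5)$ paths whose sets of ports are at pairwise distance at least $5$. For each selected path, consider the event that its ports are chosen and no other port within distance $2$ of them is chosen. These events are independent. Each has probability at least $p^2(1-2D^2p)=1/(32D^4)$ and implies that the path lies in $G_Y-W$.
\end{proof}

\step3 We connect all the hubs. Take $W=\emptyset$, and let $P$ and $Q$ be nonempty unions of hubs. Both $\hat P$ and $\hat Q$ contain a hub, so $f(P,Q)\geq M$ by \eqref{eq:light}.

To count these partitions, we build a weighted graph on the hubs. Identify each vertex of $U$ with its hub, and each port with the hub of its anchor. Give weight $1$ to each edge of $G[U\cup Z]$. For each pocket, with $a$ edges leaving it say, and for each pair of these edges, join their ports by an edge of weight $1/a$. Since $i(a-i)/a$ lies between $\frac12\min(i,a-i)$ and $\min(i,a-i)$, the cut $(P,Q)$ has weight between $f(P,Q)/2$ and $f(P,Q)$. Thus every cut has weight at least $M/2$. By (F3), at most $n^{4j}$ cuts have weight in $[jM/2,(j+1)M/2)$. By Claim~\ref{claim:cross}, the probability that $U$ meets more than one component of $G_Y$ is at most
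\[\sum_{j\geq1}n^{4j}e^{-jM/(2A)}\leq\sum_{j\geq1}n^{-2j}<1.\]
Fix an outcome $Y_1$ for which $U$ lies in a single component $G_1$ of $G_{Y_1}$.

\step4 We make the treewidth large with a second sample. For each cell or port $x$, fix a closed light set $W_x$ containing $x$ with $\partial(W_x)\leq4MD$. For a set $X$ of at most $s$ cells and ports, put $W_X=\bigcup_{x\in X}W_x$. This set is closed and light, and $\partial(W_X)\leq b$.

There are at most $(n+1)^s\leq2^b$ choices of $X$. Since $G_1$ is connected, $G_1-W_X$ has at most $b$ components. So for each $X$ there are at most $2^b$ partitions $(P,Q)$ of $U\setminus W_X$ with no path from $P$ to $Q$ in $G_1-W_X$. Apply Claim~\ref{claim:cross} to all those with $f(P,Q)\geq2Ab$. As $4^be^{-2b}<1$, some outcome $Y_2$ provides a path for every one of them. Let $G_2=G_{Y_1\cup Y_2}$.

If a partition $(P,Q)$ of $U\setminus W_X$ has no path from $P$ to $Q$ in $G_2-W_X$, then $f(P,Q)<2Ab$, and so $\partial(\hat P)<3Ab$. By \eqref{eq:light},
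\begin{equation}
\label{eq:oneside}
\min\{\kappa(P),\kappa(Q)\}<3Ab.
\end{equation}

\begin{claim}
\label{claim:bramble}
The graph $G^*$ obtained from $G_2$ by contracting every cell satisfies $\w(G^*)>s$.
\end{claim}
\begin{proof}
Fix $X$, and let $C_1,\ldots,C_r$ be the components of $G_2-W_X$. Put $P_i=U\cap(C_1\cup\cdots\cup C_i)$ and $Q_i=U\cap(C_{i+1}\cup\cdots\cup C_r)$. Since $U\subseteq P_r\cup W_X$, Claim~\ref{claim:U} gives $\kappa(P_r)\geq3Ab$. Let $i$ be least with $\kappa(P_i)\geq3Ab$, and set $C(X)=C_i$. Then $\kappa(P_{i-1})<3Ab$, and $\kappa(Q_i)<3Ab$ by \eqref{eq:oneside}. Hence $\kappa(U\setminus C(X))<7Ab$.

By Claim~\ref{claim:U} and \eqref{eq:subadd}, any two of the sets $C(X)$ intersect. Their images in $G^*$ are connected, so by the Helly property for subtrees, every tree decomposition of $G^*$ has a bag meeting all of these images. The image of $C(X)$ avoids $X$, so this bag has more than $s$ elements.
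\end{proof}

\step5 We reduce the degrees. Apply Lemma~\ref{lem:contract} to $G_2$ and the family of cells. In the resulting graph, a vertex of a cell has at most three neighbors in its own cell and none in other cells. By the definition of $Y$, it has at most two neighbors in each of $Y_1$ and $Y_2$. So its degree is at most $7$.

It remains to treat the ports. Each $Y_i$ splits into two classes, in each of which the ports are at pairwise distance at least $3$. For each of the four classes in turn, apply Lemma~\ref{lem:contract} to the closed neighborhoods, in the current graph, of the remaining ports of that class. These sets are disjoint and have size at most $D+1$, so each round decreases $\w$ by a factor $\tO(D)$. At the end every remaining port has degree at most $3$. By Claim~\ref{claim:bramble}, the final graph $H$ satisfies $s=\tO(D^4\w(H))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
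By Proposition~\ref{prop:seven} we may assume that $F$ has maximum degree at most $7$. Color $F$ with $O(1)$ colors so that vertices of the same color are at distance more than $12$. For each color in turn, apply Lemma~\ref{lem:contract} to the balls of radius $6$, in the current graph, around the remaining vertices of that color. We obtain an induced subgraph $F'$ with $\w(F)=\tO(\w(F'))$ in which every ball of radius $6$ is thin.

In particular, $F'$ is subcubic. No two of its vertices of degree $3$ are at distance $3$, $4$, or $5$, since a shortest path between them, together with their other neighbors, would be a tree with four leaves. So being at distance at most $2$ is an equivalence relation on these vertices. Call the closed neighborhood of an equivalence class a \emph{core}. Cores are connected, have radius at most $3$, and are at pairwise distance at least $4$. Deleting the cores leaves paths and cycles. Call such a component a \emph{strand} if it is adjacent to two different cores. A strand is a path with at least three vertices, attached to the cores only at its ends. By thinness, at most three strands are attached to each core.

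Let $B$ be the subcubic multigraph whose vertices are the cores and whose edges are the strands. Contracting the cores of $F'$ gives a graph that reduces to $B$ by deleting loops and vertices of degree at most $1$ and suppressing vertices of degree $2$. So $\w(F')=O(\max\{\w(B),3\})$. If $B$ has no edges, a single vertex serves as $H$. Otherwise discard its isolated vertices. It is enough to find an induced subcubic subgraph of $G$, inside the union of the family, with $B$ as a minor.

For each core or strand $x$, let $V_x\subseteq V(G)$ be the union of the corresponding members of the family. These sets are connected, and two of them touch only if one is a strand attached to the other. For a strand $e$ between cores $K$ and $K'$, let $R_e$ be a shortest path in $G[V_e]$ from $N_G[V_K]$ to $N_G[V_{K'}]$. This path is induced, and it meets each of these two sets only in the corresponding end. Its ends are distinct, because no member of the strand touches both cores.

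For each core $K$, mark the at most three ends of paths $R_e$ that lie in $N_G[V_K]$. Let $C_K$ be a minimal connected set that consists of the marked vertices and some vertices of $V_K$. It induces a subcubic graph. A marked vertex has at most two neighbors in $C_K$, as we see by applying \eqref{eq:leaves} to a spanning tree containing all edges at that vertex. Every edge of $G$ in the union of the sets $C_K$ and the paths $R_e$ lies inside one of them. So this union induces a subcubic graph, and it has $B$ as a minor.
\end{proof}

\section{Separators for graphs of large degree}
\label{sec:large}
A graph with no small separator supports a multicommodity flow of low congestion. We use the following consequence of the Leighton--Rao theorem \cite{LR99}. A proof of this form is given in \cite[Section 3.1]{BC26}; take all vertex costs there to be $1$.

\begin{lemma}[\cite{LR99,BC26}]
\label{lem:flow}
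Let $G$ have at most $n$ vertices, with $\sep(G)=k\geq2$. Then there is a probability distribution $\mu$ on the paths of $G$ such that the two ends of a random path are independent and uniform on some fixed vertex set, and each vertex lies on the path with probability $O(\log n/k)$.
\end{lemma}

Following \cite{KL24,BC26}, we sample paths from $\mu$ along the edges of an expander. If we sample about $k/\Delta$ paths, then each neighborhood meets few of them. This does not bound the degrees, however, because one path may contain many neighbors of a vertex on another. So we sample about $k$ paths, cut them into pieces, and then sample the pieces. The main point is that if the number of pieces is as small as possible, then the pieces are so well connected that this second sampling preserves the large cuts.

Fix a constant $h$ such that for every large even $N$ there is an $h$-regular graph on $N$ vertices in which every set $S$ of at most $N/16$ vertices spans at most $h|S|/16$ edges. Such graphs exist by Friedman's theorem \cite{Fri08} and the expander mixing lemma. In this section we call them \emph{expanders}.

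\begin{lemma}
\label{lem:witness}
Let $\Gamma$ be an expander with $N$ vertices and $t$ edges, and let $\Gamma'$ be a subgraph with at least $t/4$ edges. Let $F$ be a graph, and let $\psi\colon V(\Gamma')\to V(F)$ take each value at most $N/16$ times. Then there are $X,\Sigma\subseteq V(F)$ such that $|X|\leq16\w(F)$, every path from $\Sigma$ to $V(F)\setminus\Sigma$ meets $X$, and at least $t/16$ edges of $\Gamma'$ have exactly one end in $\psi^{-1}(\Sigma)$.
\end{lemma}

\begin{proof}
Give each vertex $x$ of $F$ the weight $|\psi^{-1}(x)|$, and root an optimal tree decomposition of $F$. Repeatedly take a lowest node whose subtree contains remaining vertices of total weight more than $N/16$, add its bag to $X$, and remove the vertices in that subtree. This happens at most $16$ times, and afterwards each component of $F-X$ has weight at most $N/16$.

Partition $V(F)$ into these components and the singletons of $X$. The preimages of the parts span at most $hN/16=t/8$ edges in total. So at least $t/8$ edges of $\Gamma'$ join different preimages. If $\Sigma$ is the union of a uniformly random set of parts, then on average half of these edges have exactly one end in $\psi^{-1}(\Sigma)$.
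\end{proof}

\begin{proposition}
\label{prop:reduce}
Let $G$ have at most $n$ vertices and maximum degree at most $\Delta$, where $\Delta\geq1$, and suppose that $k=\sep(G)\geq\Delta\log^{10}n$. Then $G$ contains a family of at most $n^2$ connected sets, covering at most $n/\Delta$ vertices, whose touching graph $F$ has maximum degree $O(\log^2n)$ and satisfies $k=\tO(\Delta\w(F))$.
\end{proposition}

\begin{proof}
Take $\mu$ from Lemma~\ref{lem:flow}. Choose a multiple $t$ of $h$ with $t=\Theta(k/\log n)$ such that each vertex lies on a random path with probability at most $1/t$. Set
\[M=\lceil\Delta\log^4n\rceil,\qquad\theta=4(h+1)M/t.\]
Note that $t/M=\Omega(\log^5n)$.

To \emph{sample along} an expander $\Gamma$, orient its edges and map its vertices $u$ independently to uniform vertices $\phi(u)$ of the set in Lemma~\ref{lem:flow}. Then, independently for each edge $e=uv$, draw $P_e$ from $\mu$ conditioned on having ends $\phi(u)$ and $\phi(v)$. Each $P_e$ has distribution $\mu$, and the paths indexed by a matching are independent. Since $E(\Gamma)$ splits into $h+1$ matchings, we can apply Chernoff's inequality to one matching at a time. We can also do this after conditioning on $P_e$, if we ignore the edges that meet $e$. Finally, given a set of paths of measure at least $3/8$, Markov's inequality shows that with probability at least $1/6$, at least a quarter of the paths $P_e$ belong to it.

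\step1 We first deal with the case where the paths rarely touch. Start with the set of all paths. As long as possible, delete a path $P$ for which the remaining paths touching $P$ have measure less than $\theta$. Let $\cK$ be the set of paths left at the end, and let $\cL$ be the set of deleted paths.

Suppose that $\mu(\cL)\geq1/2$. Two independent paths both lie in $\cL$ and touch with probability at most $2\theta$, as one sees by considering the one deleted first. Let $\cL'$ consist of those $P\in\cL$ for which the paths of $\cL$ touching $P$ have measure at most $16\theta$. Then $\mu(\cL')\geq3/8$.

Sample along an expander with $t_0$ edges, where $t/(2M)\leq t_0\leq t/M$, and keep the paths that lie in $\cL'$. We have $16\theta t_0=O(1)$, and the expected number of vertices covered is at most $n/M=o(n/\Delta)$. So with positive probability we keep at least $t_0/4$ paths, they cover at most $n/\Delta$ vertices, and their touching graph $F$ has maximum degree $O(\log n)$.

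Let $\Gamma'$ be formed by the edges whose paths were kept, and identify these edges with the vertices of $F$. Apply Lemma~\ref{lem:witness} with $\psi(u)$ any edge of $\Gamma'$ at $u$. If $e=uv$ has exactly one end in $\psi^{-1}(\Sigma)$, then $X$ contains one of $\psi(u),e,\psi(v)$. Each element of $X$ accounts for at most $2h$ such edges $e$. Hence $\w(F)=\Omega(t_0)$, which proves the proposition in this case.

\step2 From now on $\mu(\cK)\geq1/2$. Sample along an expander $\Gamma$ with $t$ edges and $N=2t/h$ vertices. Keep the paths that lie in $\cK$, and let $\Gamma'$ be formed by the corresponding edges. Given $P_e\in\cK$, the largest matching contributes in expectation at least $\theta(t/(h+1)-2)\geq2M$ kept paths touching $P_e$. So we can fix an outcome in which at least $t/4$ paths are kept, each kept path touches more than $M$ others, and each vertex of $G$ lies on $O(\log n)$ kept paths.

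Partition the vertices of each kept path into subpaths, called \emph{units}, so that every unit touches at most $M$ other units. Units from different paths count as different. The partition into single vertices qualifies, since each then touches $O(\Delta\log n)$ others. Among all such partitions, choose one with the fewest units. The units have total size $O(n\log n)$, so there are fewer than $n^2$ of them. Merging consecutive units never increases the number of units touched by a unit that was not merged. By minimality, the union of two consecutive units therefore touches more than $M$ other units. Also, every kept path has at least two units.

For a unit $x$, let $x^+$ be the union of $x$ with the one or two units next to it on its path. Let $T$ be the touching graph of the sets $x^+$, regarded as a graph on the units. Every degree in $T$ is more than $M$ and at most $9(M+1)\leq10M$.

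\step3 We choose anchors and links. Put $q=10^4(\log n)/M$, and let $R$ contain each unit independently with probability $q$. Fix an outcome in which every unit has at least one and at most $O(\log n)$ neighbors of $T$ in $R$, and $\sum_{x\in R}|x^+|=O(qn\log n)$. For each unit $x$, choose a neighbor $a(x)\in R$.

For each vertex $u$ of $\Gamma'$, choose an edge of $\Gamma'$ at $u$, and let $x_u$ be the unit at the corresponding end of its path. We define a weighted multiset of \emph{links}. Each link is a sequence of units that starts and ends in $R$, in which consecutive terms are equal or adjacent in $T$.
\begin{enumerate}[(i)]
\item For each edge $e=uv$ of $\Gamma'$, list $x_u$, then the units of $P_e$ in order, then $x_v$. For each consecutive pair $x,y$ in the list, take the link $(a(x),x,y,a(y))$ with weight $1$.
\item For each pair of units $x,y$ that touch, take the link $(a(x),x,y,a(y))$ with weight $1/M$.
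\item For each $c\in R$ and each neighbor $x$ of $c$ in $T$, take the link $(c,x,a(x))$ with weight $1$.
\end{enumerate}
The links having a given unit as an inner term have total weight $O(\log n)$.

Let $J$ be the weighted graph on $R\cup\{\infty\}$ with an edge of the same weight between the ends of each link, and an edge of weight $1$ from $\infty$ to $a(x)$ for the first unit $x$ of each kept path.

\begin{claim}
\label{claim:mincut}
Every cut of $J$ has weight at least $M/8$.
\end{claim}
\begin{proof}
Suppose that the edges leaving a nonempty set $\Sigma\subseteq R$ have weight less than $M/8$, and let $\cS=a^{-1}(\Sigma)$. By (iii), a vertex of $\Sigma$ has fewer than $M/8$ neighbors of $T$ outside $\cS$. So $|\cS|>M/2$.

Let $r$ be the number of maximal runs of consecutive units in $\cS$. Each run begins its path or follows a unit outside $\cS$, so it contributes weight $1$ to the cut. Call a touching pair of units, exactly one of which is in $\cS$, a \emph{contact}. If there are $\ell$ contacts, then by (ii) we have $r+\ell/M<M/8$.

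Cut each run greedily into pieces, each time taking the longest initial segment that has at most $M/2$ contacts, or a single unit if there is no such segment. Any two consecutive pieces of a run have more than $M/2$ contacts together. So the number of pieces is at most $r+4\ell/M<M/2<|\cS|$.

Now merge each piece into one unit. A piece made of several units touches fewer than $M/2$ other pieces and at most $M/2$ units outside $\cS$. All other units still touch at most $M$ units. We have found a valid partition with fewer units, a contradiction.
\end{proof}

\step4 We sample the links, as in Karger's cut sampling \cite{Kar99}. Choose each link independently, with probability $q$ times its weight. Let $F$ be the subgraph of $T$ induced by $R$ and the terms of the chosen links. For $\Sigma\subseteq R$, say that a link \emph{crosses} $\Sigma$ if exactly one of its ends is in $\Sigma$, and let $\omega(\Sigma)$ be the total weight of these links. We claim that with probability $1-o(1)$ the following hold.
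\begin{enumerate}[(a)]
\item For every unit $x$, only $O(\log^2n)$ chosen links have an inner term in $N_T[x]$.
\item $\sum_{x\in V(F)}|x^+|\leq n/\Delta$.
\item Every $\Sigma\subseteq R$ with $\omega(\Sigma)\geq t/16$ is crossed by at least $qt/32$ chosen links.
\end{enumerate}
The expectation in (a) is $O(qM\log n)=O(\log^2n)$, so Chernoff's inequality applies. The expectation in (b) is $O(qn\log^2n)=o(n/\Delta)$, so Markov's inequality applies. For (c), consider the sets $\Sigma$ with $jt/16\leq\omega(\Sigma)<(j+1)t/16$, where $j\geq1$. Each defines a cut of $J$ of weight at most $\omega(\Sigma)+t\leq2jt$. By Claim~\ref{claim:mincut} and (F3), there are at most $(n^2)^{2\lceil16jt/M\rceil}\leq n^{68jt/M}$ of them. Each violates (c) with probability at most $e^{-q\omega(\Sigma)/8}\leq n^{-78jt/M}$. Summing over $j$ gives $o(1)$.

Fix such an outcome. By (a), the graph $F$ has maximum degree $O(\log^2n)$, and each of its vertices is a term of $O(\log^2n)$ chosen links. Apply Lemma~\ref{lem:witness} with $\psi(u)=a(x_u)$. The units $x_u$ are distinct, so $\psi$ takes each value at most $10M\leq N/16$ times. Let $X$ and $\Sigma$ be the resulting sets. Every edge of $\Gamma'$ with exactly one end in $\psi^{-1}(\Sigma)$ has its own link of type (i) crossing $\Sigma\cap R$. So $\omega(\Sigma\cap R)\geq t/16$, and by (c) at least $qt/32$ chosen links cross $\Sigma\cap R$. All of them meet $X$. Therefore
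\[\w(F)\geq\frac{|X|}{16}=\Omega\left(\frac{qt}{\log^2n}\right)=\Omega\left(\frac{k}{\Delta\log^6n}\right).\]
The sets $x^+$ with $x\in V(F)$ form the required family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparsifier}]
By (F1), pass to an induced subgraph $G'$ with $\sep(G')\geq\tw(G)/15$. If $\sep(G')<\Delta\log^{10}n$, a single vertex serves as $H$. Otherwise apply Proposition~\ref{prop:reduce} to $G'$, and then apply Theorem~\ref{thm:small} to the resulting family with $D=O(\log^2n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $m\geq n/2$, since otherwise the empty set is a balanced separator. By (F1), the subcubic graphs in $\cC$ on $N$ vertices have treewidth $O(N^{1-1/d})$. So Theorem~\ref{thm:sparsifier} shows that a graph $G\in\cC$ with at most $n$ vertices and maximum degree at most $\Delta$ satisfies
\begin{equation}
\label{eq:tw}
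\w(G)=\tO_{\cC,d}\bigl(\Delta(n/\Delta)^{1-1/d}\bigr)=\tO_{\cC,d}\bigl(\Delta^{1/d}n^{1-1/d}\bigr).
\end{equation}
This holds for every real $\Delta\geq1$, being trivial when $\Delta>n$.

For the second bound, let $k=(mn^{d-1})^{1/(d+1)}\leq n$. Fewer than $k$ vertices have degree above $2m/k$. Delete them, apply \eqref{eq:tw}, and add them back to every bag. Since $(m/k)^{1/d}n^{1-1/d}=k$, we get $\w(G)=\tO_{\cC,d}(k)$.
\end{proof}

\section{Further results}
\label{sec:further}
One family of graphs shows that all the exponents in our two main theorems are optimal.

\begin{proposition}
\label{prop:lower}
Fix $d>1$. For every large even $q$ and every integer $a\geq1$, with $L=\lceil q^{1/(d-1)}\rceil$, there is a graph $G$ with
\[n=\Theta(qaL),\qquad m=\Theta(qa(a+L)),\qquad\Delta=a+2,\qquad\sep(G)=\Omega(qa),\]
in which every induced subcubic subgraph on $N$ vertices has treewidth at most $\min\{N/L,6q\}+3$.
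\end{proposition}

Since $\min\{N/L,6q\}\leq(N/L)^{1-1/d}(6q)^{1/d}\leq6N^{1-1/d}$, these graphs and their induced subgraphs form a class as in Theorem~\ref{thm:main}. We have $\Delta^{1/d}n^{1-1/d}=\Theta(qa)$ for all $a$. When $a\geq L$, the average degree is $\Theta(a/L)$ and $(mn^{d-1})^{1/(d+1)}=\Theta(qa)$. So both bounds are attained up to the logarithmic factor. The same graphs show that an induced subcubic subgraph can be forced to lose a factor $\Omega(\Delta)$ in treewidth, and that it can need $\Omega(n/\Delta)$ vertices in order to lose no more.

\begin{proof}
Take a cubic graph $\Gamma$ on $q$ vertices with edge expansion bounded below by an absolute constant, and subdivide each edge $L$ times. Form $G$ from $a$ disjoint copies of this subdivision by turning the $a$ copies of each vertex of $\Gamma$ into a clique.

Delete fewer than $\epsilon qa$ vertices, where $\epsilon$ is a small constant. At least $9a/10$ copies lose fewer than $10\epsilon q$ vertices each. In such a copy at most $30\epsilon q$ subdivided edges are damaged. By expansion, the copy still has a component containing at least $9/10$ of its vertices and more than half of its branch vertices. Any two of these components meet a common clique. So a component with at least $81n/100$ vertices remains, and $\sep(G)\geq\epsilon qa$.

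An induced subcubic subgraph on $N$ vertices has at most four vertices in each clique. So it contains at most $\min\{N/L,6q\}$ complete subdivided edges, ends included. Deleting one inner vertex from each leaves a graph whose components are paths, or cliques of size at most four with pendant paths. Such a graph has treewidth at most $3$.
\end{proof}

Fox and Tidor \cite{FT26} pass from a bound in terms of edges to a bound for $K_{t,t}$-free graphs. Their bootstrapping argument works in every hereditary class.

\begin{corollary}
\label{cor:ktt}
Under the hypothesis of Theorem~\ref{thm:main}, a $K_{t,t}$-free graph in $\cC$ on $n$ vertices has $O_{\cC,d,t}(n)$ edges and a balanced separator of size $\tO_{\cC,d,t}(n^{1-1/(d+1)})$.
\end{corollary}

\begin{proof}
The K\H ov\'ari--S\'os--Tur\'an theorem gives $m=O_t(n^{2-1/t})$. By Theorem~\ref{thm:main}, the $K_{t,t}$-free graphs in $\cC$ therefore have balanced separators of size $O(n^{1-\epsilon})$ for some $\epsilon>0$. Graphs in a hereditary class with such separators have linearly many edges \cite[Lemma 8]{FP08}. Now apply Theorem~\ref{thm:main} again.
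\end{proof}

The hypothesis of Theorem~\ref{thm:main} is often easy to check, because an object in a subcubic graph has only three intersections to account for. As an example, call a union of finitely many spheres in $\R^d$ an \emph{$r$-cluster} if the intersection graph of these spheres has radius at most $r$. There is no bound on the number or sizes of the spheres, and a cluster is in general neither a convex body nor the boundary of one.

\begin{corollary}
\label{cor:clusters}
For $d\geq2$, an intersection graph of $n$ $r$-clusters in $\R^d$ with maximum degree $\Delta$ has a balanced separator of size $\tO_{d,r}(\Delta^{1/d}n^{1-1/d})$.
\end{corollary}

\begin{proof}
Consider $N$ clusters with a subcubic intersection graph $H$. For each edge of $H$, choose two intersecting spheres, one in each cluster. Join each chosen sphere to the central sphere of its cluster by a shortest chain. This retains at most $3r+1$ spheres per cluster, and the retained spheres have an intersection graph of maximum degree less than $4(3r+1)$. By the Fox--Tidor theorem \cite{FT26} and (F1), that graph has treewidth $O_{d,r}(N^{1-1/d})$. In each bag, replace every sphere by the at most four clusters that retained it. The result is a tree decomposition of $H$ of width $O_{d,r}(N^{1-1/d})$, so Theorem~\ref{thm:main} applies.
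\end{proof}

Theorem~\ref{thm:sparsifier} also covers the endpoint $d=1$. Subcubic graphs excluding a fixed planar graph $K$ as an induced minor have bounded treewidth \cite{Kor23}. So all graphs excluding $K$ as an induced minor have treewidth $\tO_K(\Delta)$. This improves the bound $\Delta^{O_K(1)}$ of \cite{HIMW26} once $\Delta$ exceeds a suitable power of $\log n$.

\section{Algorithmic consequences}
\label{sec:alg}
When the empty set is not already a balanced separator, our proof of Theorem~\ref{thm:main} bounds the treewidth. Feige, Hajiaghayi, and Lee \cite{FHL08} gave a polynomial time algorithm that finds a tree decomposition of width $O(k\sqrt{\log k})$ in a graph of treewidth $k\geq2$. Some bag of any tree decomposition is a balanced separator, so we obtain the following.

\begin{theorem}
Separators of the sizes given in Theorem~\ref{thm:main} and Corollaries~\ref{cor:ktt} and~\ref{cor:clusters} can be found by a single randomized polynomial time algorithm. Its input is the graph alone, with no geometric representation and no description of the class.
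\end{theorem}

\end{document}
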